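\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bM}{{\mathbb{M}}}
\newcommand{\A}{{\mathcal{A}}}
\renewcommand{\H}{{\mathcal{H}}}
\renewcommand{\P}{{\mathcal{P}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fF}{{\mathfrak{F}}}
\newcommand{\fJ}{{\mathfrak{J}}}
\newcommand{\fK}{{\mathfrak{K}}}
\newcommand{\fT}{{\mathfrak{T}}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\amp}{^{(\infty)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
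\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title{The range of Bishop's theorem for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Bishop, the Choquet boundary of a separable uniform algebra consists of peak points, and so it is the smallest boundary. Clou\^atre and Thompson showed that the non-commutative version of this statement can fail, and proved it for certain algebras of multipliers on complete Pick spaces. We show that it holds for all separable unital subalgebras of a given $\rC^*$-algebra if and only if that $\rC^*$-algebra is commutative modulo the compact operators in some faithful representation. In particular, the Pick hypothesis can be removed. For an arbitrary separable unital operator algebra, we prove that a generic compact matrix over the algebra attains its norm in exactly one irreducible representation, and that the resulting peak representations are dense in the Choquet boundary. Infinite matrices are necessary: we construct a five-dimensional algebra over which no finite matrix peaks. This example also answers a question of Clou\^atre and Thompson.
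\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $\A$ be a uniform algebra on a compact metric space $X$. A point of $X$ belongs to the \emph{Choquet boundary} when its point mass is the only probability measure representing it on $\A$. It is a \emph{peak point} when some function in $\A$ has maximum modulus there and nowhere else. Bishop \cite{bishop} proved that these two kinds of points are the same. Every function in $\A$ reaches its maximum modulus on the Choquet boundary, and no set with this feature can omit a peak point. Hence the Choquet boundary is the smallest boundary for $\A$.

Multiplication is essential here. For a closed unital subspace of $\rC(X)$ that separates points, a point of the Choquet boundary need not be a peak point, just as an extreme point of a convex set need not be exposed. What survives is a density statement. By Mazur's theorem on smooth points, a generic function in the subspace peaks, and the peak points are dense in the Choquet boundary \cite[Section 8]{phelpsChoquet}.

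This paper is about the non-commutative forms of both statements. Let $\A$ be a unital operator algebra. Following Arveson \cite{arveson1969}, an irreducible $*$-representation $\beta$ of $\rC^*(\A)$ is a \emph{boundary representation} if no other unital completely positive map on $\rC^*(\A)$ agrees with $\beta$ on $\A$. These representations make up the Choquet boundary of $\A$, and they determine its $\rC^*$-envelope \cite{arveson2008},\cite{DK}. Peaking representations were also introduced by Arveson \cite{arveson2010},\cite{arveson2011}; we use the local variant due to Clou\^atre and Thompson \cite{CTfdim}. A $*$-representation $\sigma$ \emph{attains the norm} of $B\in\bM_n(\A)$ if $\|\sigma^{(n)}(B)\xi\|=\|B\|$ for some unit vector $\xi$. If, up to unitary equivalence, $\pi$ is the only irreducible $*$-representation that does so, then $B$ \emph{peaks} at $\pi$, and $\pi$ is a \emph{local $\A$-peak representation}. A set of irreducible $*$-representations is a \emph{boundary} if the norm of every matrix over $\A$ is attained by one of its members.

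Local peak representations are boundary representations \cite[Theorem 3.1]{CTfdim}, and $\A$ has the \emph{Bishop property} in $\rC^*(\A)$ when the converse holds. The main theorem of \cite{CT} says that this happens precisely when the Choquet boundary is the smallest boundary for $\A$ \cite[Theorem 4.9]{CT}. One is left to decide when the property holds. Besides separable uniform algebras, it was known for algebras generating a finite-dimensional $\rC^*$-algebra \cite[Theorem 3.2]{arveson2010}, for separable $\rC^*$-algebras, for the norm-closure of the polynomial multipliers on a regular unitarily invariant complete Pick space, and for certain tensor products of these \cite[Section 4]{CT}. It fails in general \cite[Example 7]{CT}. Our two goals are to find the exact class of $\rC^*$-algebras inside of which Bishop's theorem holds, and to find what remains of it for an arbitrary separable operator algebra.

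After some preparation in Section \ref{S:peak}, we reach the first goal in Section \ref{S:Bishop}. Call a $\rC^*$-algebra \emph{essentially commutative} if it has a faithful $*$-representation in which all commutators are compact. The following is Theorem \ref{T:range}.

\begin{theoremx}\label{T:A}
Let $\fT$ be a unital $\rC^*$-algebra. Then, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The algebra $\fT$ is essentially commutative.
\item Every separable unital operator algebra $\A\subset\fT$ has the Bishop property in $\rC^*(\A)$.
\item For every separable unital operator algebra $\A\subset\fT$, the Choquet boundary is the smallest boundary.
\item Every three-dimensional commutative unital subalgebra $\A\subset\fT$ has the Bishop property in $\rC^*(\A)$.
\end{enumerate}
\end{theoremx}

This contains Bishop's theorem, Arveson's finite-dimensional theorem and the theorem of Clou\^atre and Thompson on multipliers. The key to the positive direction is that one-dimensional boundary representations of separable operator algebras always peak (Theorem \ref{T:char}). We stress that Theorem \ref{T:A} quantifies over all subalgebras. The counterexample that we produce when (i) fails need not generate $\fT$, and we do not know whether a generating one always exists in the separable case.

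The proof of \cite[Theorem 4.4]{CT} obtains its peak functions from results of Davidson and Hartz \cite{DH}, and this is where a Pick property enters. Theorem \ref{T:A} needs no function theory. We also relax the hypothesis of the tensor product theorem \cite[Theorem 4.5]{CT} from liminal to postliminal. Together, these results give the following (Corollary \ref{C:mult}).

\begin{theoremx}\label{T:B}
Let $\fF_1,\ldots,\fF_m$ be regular unitarily invariant spaces on unit balls, and let $\rA(\fF_j)$ be the norm-closure of the polynomial multipliers on $\fF_j$. Then, $\rA(\fF_1)\otimes\cdots\otimes\rA(\fF_m)$ has the Bishop property in the $\rC^*$-algebra that it generates.
\end{theoremx}

In Section \ref{S:generic}, we drop every assumption except separability. Let $\fK$ be the algebra of compact operators on $\ell^2$. If some element of $\fK\otimes\A$ peaks at $\pi$, we call $\pi$ a \emph{stable $\A$-peak representation}. We prove the following (Theorem \ref{T:generic} and Corollary \ref{C:dense}).

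\begin{theoremx}\label{T:C}
Let $\A$ be a separable unital operator algebra. Then, the following statements hold.
\begin{enumerate}[{\rm (1)}]
\item Every element of some dense $G_\delta$ subset of $\fK\otimes\A$ peaks at a boundary representation.
\item The stable $\A$-peak representations form a dense subset of the Choquet boundary, and they completely norm $\A$.
\item If all boundary representations for $\A$ are finite-dimensional, then the same is true of the local $\A$-peak representations.
\end{enumerate}
\end{theoremx}

Density cannot be improved to equality (Proposition \ref{P:three}). The closest earlier results that we know of are the following. Clou\^atre \cite{clouatre} used Mazur's theorem to produce many peak \emph{sets} of states, and Klep and \v{S}trekelj \cite{KS} proved a Straszewicz--Klee theorem for matrix exposed points. Neither result singles out one irreducible $*$-representation. Kleski \cite{kleski} showed that the norm of each matrix is attained at some boundary representation, which need not be unique. As a by-product, our argument gives a short new proof of the existence theorem for boundary representations in the separable case \cite{arveson2008}.

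Finally, in Section \ref{S:example} we show that the hypothesis in statement (3) cannot be omitted, even inside the $\rC^*$-envelope (Theorem \ref{T:none}).

\begin{theoremx}\label{T:D}
There is a five-dimensional unital operator algebra $\A$ such that $\rC^*(\A)$ is primitive and every irreducible $*$-representation of $\rC^*(\A)$ is a boundary representation, but none is a local $\A$-peak representation.
\end{theoremx}

It is asked in \cite[Subsection 2.1]{CT} whether a boundary representation whose support projection is an $\A$-peak projection must be a local $\A$-peak representation. Theorem \ref{T:D} shows that the answer is no.

\section{Non-commutative peak points}\label{S:peak}

In this section, we fix our terminology and collect some basic facts about norm attainment. Operator algebras are norm-closed and contain the unit of the ambient $\rC^*$-algebra, $*$-representations of unital $\rC^*$-algebras are unital, and tensor products are minimal.

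Let $\A$ be a unital operator algebra. We denote the matrix units of $\fK$ by $E_{ij}$ and view $\bM_n$ as the upper left corner of $\fK$. Thus, $\fK\otimes\A$ is the closure of $\bigcup_n\bM_n(\A)$. A $*$-representation $\sigma:\rC^*(\A)\to B(\H)$ induces a $*$-representation $\sigma\amp$ of $\fK\otimes\rC^*(\A)$ on $\H\amp=\ell^2\otimes\H$. For $\xi=(\xi_1,\xi_2,\ldots)\in\H\amp$, we put
\[
[\xi]=\overline{\spn}\{\xi_1,\xi_2,\ldots\}\subset\H.
\]

Let $B\in\fK\otimes\A$ be non-zero. A unit vector $\xi\in\H\amp$ is \emph{norming} for $B$ in $\sigma$ if $\|\sigma\amp(B)\xi\|=\|B\|$. When there is such a vector, $\sigma$ \emph{attains the norm} of $B$. If $\|B\|=1$ and $\xi$ is norming, then $\sigma\amp(B^*B)\xi=\xi$, so that
\begin{equation}\label{Eq:pair}
\eta=\sigma\amp(B)\xi \quad\text{satisfies}\quad \sigma\amp(B)^*\eta=\xi.
\end{equation}
For $B\in\bM_n(\A)$, norming vectors lie in $\H^{(n)}$, and one exists exactly when $\|P_F\sigma^{(n)}(B)|_F\|=\|B\|$ for some finite-dimensional subspace $F$. Our definitions therefore agree with those of \cite{CT}.

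Some pure state of $\fK\otimes\rC^*(\A)$ takes the value $\|B\|^2$ at $B^*B$, and its GNS representation has the form $\pi\amp$ with $\pi$ irreducible. Hence, the norm of $B$ is always attained by an irreducible $*$-representation $\pi$. We say that $B$ \emph{peaks} at $\pi$ if $\pi$ is unique up to unitary equivalence. A \emph{stable boundary} for $\A$ is a set of irreducible $*$-representations such that the norm of each non-zero element of $\fK\otimes\A$ is attained by one of them. The link between peaking and minimality is the following observation from \cite[Lemma 4.7]{CT}, whose proof applies equally to infinite matrices.

\begin{lemma}\label{L:bdry}
An irreducible $*$-representation $\pi$ of $\rC^*(\A)$ is a local (respectively, stable) $\A$-peak representation if and only if every boundary (respectively, stable boundary) for $\A$ has a member unitarily equivalent to $\pi$.
\end{lemma}
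\begin{proof}
If $B$ peaks at $\pi$, then a member that attains the norm of $B$ is equivalent to $\pi$. If no element peaks at $\pi$, then representatives of all the other equivalence classes form a boundary of the relevant kind.
\end{proof}

The next fact goes back to \cite{arveson1969}.

\begin{lemma}\label{L:ideal}
Let $\fJ\subset\rC^*(\A)$ be a closed ideal such that the quotient map $q:\rC^*(\A)\to\rC^*(\A)/\fJ$ is completely isometric on $\A$. Then, every boundary representation $\beta$ for $\A$ annihilates $\fJ$.
\end{lemma}
\begin{proof}
By Arveson's extension theorem, the map $q(a)\mapsto\beta(a)$ on $q(\A)$ extends to a unital completely positive map $\theta$ on $\rC^*(\A)/\fJ$. Since $\theta\circ q$ agrees with $\beta$ on $\A$, it equals $\beta$.
\end{proof}

\subsection{Stable peak representations}

Peaking is defined in terms of irreducible $*$-representations, but in the separable case it restricts the norming vectors in all $*$-representations.

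\begin{lemma}\label{L:multiple}
Assume that $\A$ is separable and that $B\in\fK\otimes\A$ peaks at $\pi$. Let $\xi$ be a norming vector for $B$ in a $*$-representation $\sigma$. Then, the restriction of $\sigma$ to the smallest reducing subspace containing $[\xi]$ is unitarily equivalent to a multiple of $\pi$.
\end{lemma}
\begin{proof}
We may assume that this subspace is the whole space, which is then separable. By \cite[8.5.2]{dixmier}, $\sigma$ is a direct integral $\int^\oplus\sigma_x\,d\mu(x)$ of irreducible $*$-representations. Write $\xi=\int^\oplus\xi(x)\,d\mu(x)$ accordingly. The set where $\xi(x)=0$ determines a reducing subspace orthogonal to $[\xi]$, so it is null. Moreover,
\[
\int\left(\|B\|^2\|\xi(x)\|^2-\|\sigma_x\amp(B)\xi(x)\|^2\right)d\mu(x)=0
\]
and the integrand is non-negative. Thus, almost every $\sigma_x$ attains the norm of $B$ and is equivalent to $\pi$. A direct integral of $*$-representations equivalent to $\pi$ is a multiple of $\pi$ \cite[8.1.7]{dixmier}.
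\end{proof}

We can now place the stable peak representations between the local ones and the Choquet boundary. The first statement below extends \cite[Theorem 3.1]{CTfdim} in the separable case.

\begin{proposition}\label{P:stable}
Let $\A$ be a separable unital operator algebra and let $\pi$ be a stable $\A$-peak representation. Then, the following statements hold.
\begin{enumerate}[{\rm (i)}]
\item $\pi$ is a boundary representation for $\A$.
\item If $\pi$ is finite-dimensional, then it is a local $\A$-peak representation.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B\in\fK\otimes\A$ peak at $\pi$ and let $\xi$ be a norming vector for $B$ in $\pi$.

(i) By a theorem of Dritschel and McCullough \cite{DM}, there are a $*$-representation $\sigma$ and an isometry $V$ such that $\pi(a)=V^*\sigma(a)V$ for $a\in\A$, and such that $\sigma$ is the only unital completely positive extension of $\sigma|_\A$ to $\rC^*(\A)$. The vector $(I\otimes V)\xi$ is norming for $B$ in $\sigma$. By Lemma \ref{L:multiple}, we may write $\sigma=\pi\oplus\sigma'$ up to unitary equivalence. If $\psi$ is a unital completely positive extension of $\pi|_\A$, then $\psi\oplus\sigma'$ extends $\sigma|_\A$, whence $\psi=\pi$.

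(ii) Let $\pi$ act on $\bC^n$. There are isometries $v,w:\bC^n\to\ell^2$ such that $\xi$ lies in the range of $v\otimes I$ and $\pi\amp(B)\xi$ lies in the range of $w\otimes I$. Then,
\[
B'=(w^*\otimes I)B(v\otimes I)\in\bM_n(\A)
\]
has the same norm as $B$. If $\zeta$ is norming for $B'$ in some $*$-representation, then $(v\otimes I)\zeta$ is norming for $B$ there. Hence, $B'$ peaks at $\pi$.
\end{proof}

\section{The Bishop property}\label{S:Bishop}

We begin by identifying two kinds of boundary representations that always peak. The first kind consists of the characters. A pure state that is the unique state extension of its restriction to $\A$ need not be a peak state \cite{clouatre}, so multiplicativity has to be used. It will enter through the following elementary inequality.

\begin{lemma}\label{L:inverse}
Let $\A$ be a unital operator algebra. Let $z\in\A$ and let $w\in\rC^*(\A)$ be self-adjoint, with $\re z\geq w\geq I$. Then, $z$ has an inverse $b\in\A$, and
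\[
b^*b\leq\re b\leq w^{-1}.
\]
\end{lemma}
\begin{proof}
For small $\delta>0$ we have $\|I-\delta z\|^2\leq1-2\delta+\delta^2\|z\|^2<1$, so $z$ is invertible in $\A$. Next, $\re b=b^*(\re z)b\geq b^*wb\geq b^*b$. Finally,
\[
0\leq(b-w^{-1})^*w(b-w^{-1})=b^*wb-2\re b+w^{-1}\leq w^{-1}-\re b.\qedhere
\]
\end{proof}

The Hahn--Banach theorem provides approximate peak elements, but gives no control on their norms. Passing to inverses restores this control.

\begin{lemma}\label{L:step}
Let $\chi$ be a character of $\rC^*(\A)$ that is a boundary representation for $\A$, and let $t\in\ker\chi$ be a positive contraction. Then, there is $e\in\A$ such that
\[
\chi(e)=0,\quad\|e\|\leq2\qand\re e\geq t-\tfrac12I.
\]
\end{lemma}
\begin{proof}
For self-adjoint $s\in\rC^*(\A)$, put
\[
p(s)=\inf\{\re\chi(x):x\in\A,\ \re x\geq s\}.
\]
Then, $p$ is sublinear and $\chi(s)\leq p(s)\leq\|s\|$. Choose a real-linear functional $\phi\leq p$ with $\phi(t)=p(t)$. We have $\phi(s)\leq0$ for $s\leq0$ and $\phi(\re x)=\re\chi(x)$ for $x\in\A$. Thus, $\phi$ extends to a state that agrees with $\chi$ on $\A$. This state must be $\chi$, so $p(t)=0$.

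Consequently, there is $x\in\A$ with $\re x\geq4t$ and $\re\chi(x)\leq1/4$. After subtracting an imaginary scalar, we may assume that $0\leq\chi(x)\leq1/4$. By Lemma \ref{L:inverse}, $b=(I+x)^{-1}$ is a contraction in $\A$ with
\[
\re b\leq(I+4t)^{-1}\leq I-\tfrac45t.
\]
Also, $\chi(b)=(1+\chi(x))^{-1}\geq4/5$. The element $e=\chi(b)I-b$ satisfies $\chi(e)=0$, $\|e\|\leq2$ and $\re e\geq\frac45t-\frac15I\geq t-\frac12I$.
\end{proof}

We now remove the error term by summing a geometric series. This device is due to Bishop \cite{bishop}; other non-commutative versions of it appear in \cite{hay},\cite{BR}.

\begin{theorem}\label{T:char}
Let $\A$ be a separable unital operator algebra and let $\chi$ be a character of $\rC^*(\A)$ that is a boundary representation for $\A$. Then, there is $a\in\A$ with $\|a\|=\chi(a)=1$ that peaks at $\chi$.
\end{theorem}
\begin{proof}
Let $(x_k)$ be dense in the unit ball of $\ker\chi$ and put $h=\sum_{k\geq1}2^{-k}x_k^*x_k$. This is a positive contraction in $\ker\chi$. By the Schwarz inequality, $\chi$ is the only state vanishing at $h$.

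We construct $c_m\in\A\cap\ker\chi$ with $\re c_m\geq h-2^{-m}I$, starting from $c_0=0$. Given $c_m$, the element $t=2^m(h-\re c_m)_+$ is a positive contraction in $\ker\chi$. Take $e$ as in Lemma \ref{L:step} and put $c_{m+1}=c_m+2^{-m}e$. Then,
\[
\re c_{m+1}\geq\re c_m+(h-\re c_m)_+-2^{-m-1}I\geq h-2^{-m-1}I.
\]
Since $\|c_{m+1}-c_m\|\leq2^{1-m}$, the sequence converges to some $c\in\A$ with $\chi(c)=0$ and $\re c\geq h$.

By Lemma \ref{L:inverse}, the element $a=(I+c)^{-1}$ lies in $\A$ and
\[
a^*a\leq(I+h)^{-1}\leq I-\tfrac12h.
\]
Since $\chi(a)=1$, we have $\|a\|=1$. If $\sigma$ is irreducible and $\xi$ is a unit vector with $\|\sigma(a)\xi\|=1$, then the associated vector state vanishes at $h$. It therefore equals $\chi$, and $\sigma$ is unitarily equivalent to $\chi$.
\end{proof}

The second kind consists of the isolated points of the spectrum. This case is essentially known; see \cite[Theorem 7.2]{arveson2011} and \cite[Lemma 4.2]{CT}.

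\begin{lemma}\label{L:isolated}
Let $\beta$ be a boundary representation for $\A$. Assume that there is a closed ideal $\fJ\subset\rC^*(\A)$ such that $\beta$ is, up to unitary equivalence, the only irreducible $*$-representation not annihilating $\fJ$. Then, $\beta$ is a local $\A$-peak representation.
\end{lemma}
\begin{proof}
Let $q$ be the quotient map by $\fJ$. By Lemma \ref{L:ideal}, there is $B\in\bM_n(\A)$ with $\|q^{(n)}(B)\|<\|B\|$. Every irreducible $*$-representation inequivalent to $\beta$ factors through $q$, so $B$ peaks at $\beta$.
\end{proof}

\subsection{Essentially commutative $\rC^*$-algebras}

The preceding results will give one direction of Theorem \ref{T:A}. For the other, we first show that a failure of essential commutativity is witnessed by a single element.

\begin{lemma}\label{L:squarezero}
Let $\fT$ be a unital $\rC^*$-algebra that is not essentially commutative. Then, there is $x\in\fT$ such that $x^2=0$ and the spectrum of $|x|$ has a non-zero accumulation point.
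\end{lemma}
\begin{proof}
Assume that there is no such element. Let $\rho=\bigoplus_i\pi_i$ be the direct sum of one irreducible $*$-representation from each equivalence class. Then, $\rho$ is faithful and $\rho(\fT)''=\prod_iB(\H_i)$, where $\H_i$ is the space of $\pi_i$.

Let $v\in\fT$ be a partial isometry with $v^2=0$, and put $p=v^*v$. We claim that $\rho(p)$ has finite rank. If $p\fT p$ were infinite-dimensional, it would contain a self-adjoint element $k$ with infinite spectrum, and we could arrange that $p\leq k\leq2p$. Since $pv=0$, the element $x=vk$ would satisfy $x^2=0$ and $|x|=k$, contrary to our assumption. Thus, $\rho(p\fT p)$ is finite-dimensional. It is weak-$*$ dense in $\prod_iB(\pi_i(p)\H_i)$, and the claim follows.

Next, let $x\in\fT$ be any element with $x^2=0$. Each non-zero point $r$ of the spectrum of $|x|$ is isolated. The corresponding spectral projection $p$ is a limit of polynomials in $x^*x$ without constant term, so $p\in\fT$ and $px=0$. Hence, $v=r^{-1}xp$ satisfies $v^2=0$ and $v^*v=p$. By the claim, $\rho(p)$ has finite rank. We conclude that $\rho(|x|)$ is compact, and so is $\rho(x)$.

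Let $\fJ$ be the ideal of those $t\in\fT$ for which $\rho(t)$ is compact. Since $\fT$ is not essentially commutative, $\fT/\fJ$ is not commutative. Thus, some irreducible $*$-representation $\sigma$ of $\fT$ annihilates $\fJ$ and acts on a space containing orthonormal vectors $e_1,e_2$. Kadison's transitivity theorem yields $k=k^*$ and $t$ in $\fT$ with
\[
\sigma(k)e_1=e_1,\quad\sigma(k)e_2=-e_2\qand\sigma(t)e_2=e_1.
\]
The element $x=k_+tk_-$ has $x^2=0$, so it lies in $\fJ$. But $\sigma(x)e_2=e_1$, which is absurd.
\end{proof}

Such an element leaves enough room to imitate an extreme point that is not exposed. The idea of placing one in the corner of a $2\times2$ matrix is taken from \cite[Example 7]{CT}.

\begin{proposition}\label{P:three}
Let $x$ be an element of a unital $\rC^*$-algebra such that $x^2=0$ and the spectrum of $|x|$ has a non-zero accumulation point. Then, there is a three-dimensional commutative unital algebra $\A\subset\rC^*(I,x)$ with a boundary representation that is not a stable $\A$-peak representation. In particular, $\A$ does not have the Bishop property in $\rC^*(\A)$.
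\end{proposition}
\begin{proof}
Let $Y$ be the non-zero part of the spectrum of $|x|$. Since $x^2=0$, the polar decomposition identifies $\rC^*(x)$ with $\bM_2(\rC_0(Y))$. Evaluation at $y\in Y$ extends to a unital $*$-representation $\rho_y:\rC^*(I,x)\to\bM_2$.

Choose pairwise distinct points $r,s,r_1,r_2,\ldots$ in $Y$ with $r_k\to r$. Choose $f\in\rC_0(Y)$ with $0\leq f\leq1$ and $f^{-1}(1)=\{r,s\}$. The numbers $\eps_k=(1-f(r_k))^{1/2}$ are positive and tend to $0$. By Tietze's theorem, there is a real-valued $g\in\rC_0(Y)$ with
\[
g(r)=0,\quad g(s)=1\qand g(r_k)=-\eps_k.
\]
Put $a_1=fE_{12}$, $a_2=gE_{12}$ and $\A=\spn\{I,a_1,a_2\}$. All products $a_ia_j$ vanish, so $\A$ is a commutative algebra, of dimension three. Let $\beta$ and $\gamma$ be the restrictions of $\rho_r$ and $\rho_s$ to $\rC^*(\A)$. They are irreducible because they both send $a_1$ to $E_{12}$, and they are inequivalent because $\beta(a_2)=0\neq\gamma(a_2)$.

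We first show that $\beta$ is a boundary representation. Let $\psi$ be a unital completely positive extension of $\beta|_\A$ to $\rC^*(\A)$. Extend it further to $\rC^*(I,x)$, and write $\psi=V^*\sigma(\cdot)V$ with $\sigma$ a $*$-representation and $V$ an isometry. Let $\xi_j=Ve_j$, where $e_1,e_2$ is the standard basis of $\bC^2$. Since $\|a_1\|=1$ and $\langle\sigma(a_1)\xi_2,\xi_1\rangle=1$, we have
\[
\sigma(a_1)\xi_2=\xi_1\qand\sigma(a_1)^*\xi_1=\xi_2.
\]
It follows that $\sigma(a_j)\xi_1=0$ and $\sigma(a_j)^*\xi_2=0$ for $j=1,2$. Let $\mu$ be the positive measure on $Y$ representing the functional $\phi\mapsto\langle\sigma(\phi E_{22})\xi_2,\xi_2\rangle$. Its mass is at most $1$ and $\int f^2d\mu=1$, so it is a probability measure on $\{r,s\}$. Further,
\[
\mu(\{s\})=\int fg\,d\mu=\langle\sigma(a_2)\xi_2,\sigma(a_1)\xi_2\rangle=\langle\beta(a_2)e_2,e_1\rangle=0.
\]
Therefore,
\[
\|\sigma(a_2)\xi_2\|^2=\int g^2d\mu=0\qand\|\sigma(a_2)^*\xi_1\|^2=\int f^2g^2d\mu=0.
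\]
Thus, the range of $V$ reduces $\sigma(\A)$. Hence, $\psi$ is multiplicative on $\rC^*(\A)$, and it equals $\beta$ there.

Now, let $B\in\fK\otimes\A$ have norm one, and assume that $\xi$ is norming for $B$ in $\beta$. Put $\eta=\beta\amp(B)\xi$. Write $B=b_0\otimes I+b_1\otimes a_1+b_2\otimes a_2$ with $b_j\in\fK$, and let $c_j=\re\langle(b_j\otimes E_{12})\xi,\eta\rangle$ for $j=1,2$. For every $y\in Y$, we have
\[
1\geq\re\langle\rho_y\amp(B)\xi,\eta\rangle=1+(f(y)-1)c_1+g(y)c_2.
\]
At $y=r_k$ this says that $c_2\geq-\eps_kc_1$, so that $c_2\geq0$. At $y=s$ we then find $\re\langle\gamma\amp(B)\xi,\eta\rangle\geq1$. Hence, $\gamma$ also attains the norm of $B$, and $B$ does not peak at $\beta$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{T:range}
Statements {\rm (i)--(iv)} of Theorem \ref{T:A} are equivalent for every unital $\rC^*$-algebra $\fT$.
\end{theorem}
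\begin{proof}
(i) $\Rightarrow$ (ii): Represent $\fT$ faithfully so that its commutators are compact. Let $\A\subset\fT$ be a separable unital operator algebra, let $\fJ$ be the ideal of compact operators in $\rC^*(\A)$, and let $\beta$ be a boundary representation for $\A$. If $\beta$ annihilates $\fJ$, then it is a character and Theorem \ref{T:char} applies.

Otherwise, recall that $\fJ$ is a $c_0$-direct sum of algebras, each isomorphic to the algebra of all compact operators on some Hilbert space \cite[Section 1.4]{arveson1976}. Then, $\beta$ is non-zero on one summand $\fJ_0$, which is an ideal of $\rC^*(\A)$ with only one irreducible $*$-representation up to equivalence. An irreducible $*$-representation of $\rC^*(\A)$ that does not annihilate $\fJ_0$ restricts to an irreducible one of $\fJ_0$, and is determined by this restriction \cite[Theorem 1.3.4]{arveson1976}. Thus, Lemma \ref{L:isolated} applies.

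(ii) $\Leftrightarrow$ (iii): This is \cite[Theorem 4.9]{CT}.

(ii) $\Rightarrow$ (iv): This is trivial.

(iv) $\Rightarrow$ (i): Combine Lemma \ref{L:squarezero} and Proposition \ref{P:three}.
\end{proof}

\subsection{Tensor products and multiplier algebras}

Tensor products of essentially commutative $\rC^*$-algebras are rarely essentially commutative, but they are postliminal. The next result is proved in \cite[Theorem 4.5]{CT} when $\rC^*(\A_1)$ is liminal, and the discussion following it points out that the argument does not cover the postliminal case. Working with eigenspaces removes the difficulty.

\begin{theorem}\label{T:tensor}
For $j=1,2$, let $\A_j$ be a unital operator algebra with the Bishop property in $\rC^*(\A_j)$. If $\rC^*(\A_1)$ is postliminal, then $\A_1\otimes\A_2$ has the Bishop property in $\rC^*(\A_1)\otimes\rC^*(\A_2)$.
\end{theorem}
\begin{proof}
Because one factor is postliminal, every irreducible $*$-representation of the tensor product is equivalent to a tensor product of irreducible ones \cite[Lemma 10]{wulfsohn}. Let $\beta_1\otimes\beta_2$ be a boundary representation for $\A_1\otimes\A_2$. If $\psi$ is a unital completely positive extension of $\beta_1|_{\A_1}$, then $\psi\otimes\beta_2$ agrees with $\beta_1\otimes\beta_2$ on $\A_1\otimes\A_2$, so $\psi=\beta_1$. Thus, $\beta_1$ is a boundary representation, and likewise so is $\beta_2$. Choose $B_j\in\bM_{n_j}(\A_j)$ of norm one peaking at $\beta_j$.

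Assume that an irreducible $*$-representation $\sigma_1\otimes\sigma_2$ attains the norm of $B_1\otimes B_2$. Put $h_j=\sigma_j^{(n_j)}(B_j^*B_j)$ and let $Q_j$ be the projection onto $\ker(I-h_j)$. Since $h_j^m\to Q_j$ strongly, we have $(h_1\otimes h_2)^m\to Q_1\otimes Q_2$ strongly. A norming vector is fixed by $h_1\otimes h_2$, so $Q_1$ and $Q_2$ are both non-zero. Hence, $\sigma_j$ attains the norm of $B_j$ and is equivalent to $\beta_j$. This shows that $B_1\otimes B_2$ peaks at $\beta_1\otimes\beta_2$.
\end{proof}

A \emph{regular unitarily invariant space} is a reproducing kernel Hilbert space $\fF$ on the unit ball $\bB_d\subset\bC^d$ whose kernel is $\sum_{n\geq0}a_n\langle z,w\rangle^n$, where $a_0=1$, $a_n>0$ and $a_n/a_{n+1}\to1$. Polynomials are multipliers of $\fF$, and $\rA(\fF)\subset B(\fF)$ denotes their norm-closure. By \cite[Theorem 4.6]{GHX}, the algebra $\rC^*(\rA(\fF))$ contains the compact operators, and the corresponding quotient is the algebra of continuous functions on the sphere. No Pick property is needed for this.

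\begin{corollary}\label{C:mult}
Let $\fF_1,\ldots,\fF_m$ be regular unitarily invariant spaces. Then, $\rA(\fF_1)\otimes\cdots\otimes\rA(\fF_m)$ has the Bishop property in the $\rC^*$-algebra that it generates, and its Choquet boundary is its smallest boundary.
\end{corollary}
\begin{proof}
Each $\rC^*(\rA(\fF_j))$ is essentially commutative, and hence postliminal. Apply Theorem \ref{T:range}, then Theorem \ref{T:tensor} inductively, and finally \cite[Theorem 4.9]{CT}.
\end{proof}

For instance, this covers the kernels $(1-\langle z,w\rangle)^{-s}$ for all $s>0$, which have the complete Pick property only for $s\leq1$. It also covers the tensor powers of the Dirichlet space, which live on polydiscs.

\section{Generic peaking}\label{S:generic}

In this section, $\A$ is an arbitrary separable unital operator algebra. Mazur's theorem says that a generic element of $\fK\otimes\A$ has a unique norming functional. This alone does not isolate a $*$-representation, since the functional only records a compression of it. We will combine smoothness with a second generic property, which forces the relevant subspace to be reducing.

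Identify $\fK$ with $\fK\otimes I\subset\fK\otimes\A$, and let it act on each space $\H\amp$ accordingly. We say that $B\in\fK\otimes\A$ is \emph{saturated} if both $\{kB:k\in\fK\}$ and $\{Bk:k\in\fK\}$ are dense in $\fK\otimes\A$. Informally, the rows of $B$ span all rows over $\A$, and its columns span all columns.

\begin{lemma}\label{L:satdense}
The saturated elements form a dense $G_\delta$ subset of $\fK\otimes\A$.
\end{lemma}
\begin{proof}
For $C\in\bM_n(\A)$ and $\eps>0$, consider the open sets
\[
U(C,\eps)=\bigcup_{k\in\fK}\{B:\|kB-C\|<\eps\},\quad U'(C,\eps)=\bigcup_{k\in\fK}\{B:\|Bk-C\|<\eps\}.
\]
Let $B_0\in\bM_m(\A)$ with $m\geq n$, and put $w=\sum_{i=1}^mE_{m+i,i}$. Then, $w^*B_0=B_0w=0$ and $w^*wC=Cw^*w=C$. For every $\delta>0$, we get
\[
\delta^{-1}w^*(B_0+\delta wC)=C=(B_0+\delta Cw^*)\delta^{-1}w.
\]
Thus, $B_0$ lies in the closure of both sets, and so both are dense. The set of saturated elements is the intersection of these sets as $C$ runs through a countable dense subset of $\bigcup_n\bM_n(\A)$ and $\eps$ runs through $1,1/2,1/3,\ldots$. Apply Baire's theorem.
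\end{proof}

The following is the reason for the definition.

\begin{lemma}\label{L:reducing}
Let $B\in\fK\otimes\A$ be saturated and let $\xi$ be a norming vector for $B$ in a $*$-representation $\sigma$ of $\rC^*(\A)$. Then, $[\xi]$ is reducing for $\sigma$.
\end{lemma}
\begin{proof}
We may assume that $\|B\|=1$. Put $\eta=\sigma\amp(B)\xi$, and fix $a\in\A$ and $j\geq1$. Choose $k_m\in\fK$ with $k_mB\to E_{1j}\otimes a$. Then,
\[
\sigma\amp(E_{1j}\otimes a)\xi=\lim_mk_m\eta.
\]
Comparing first coordinates gives $\sigma(a)\xi_j\in[\eta]$. Next, choose $l_m\in\fK$ with $Bl_m\to E_{j1}\otimes a$. By \eqref{Eq:pair},
\[
\sigma\amp(E_{j1}\otimes a)^*\eta=\lim_ml_m^*\xi,
\]
so that $\sigma(a)^*\eta_j\in[\xi]$. We have shown that
\[
\sigma(a)[\xi]\subset[\eta]\qand\sigma(a)^*[\eta]\subset[\xi],\quad a\in\A.
\]
Taking $a=I$ gives $[\xi]=[\eta]$, and this subspace then reduces $\sigma(\A)$.
\end{proof}

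A non-zero element $B$ of a Banach space is \emph{smooth} if there is only one linear functional $\Phi$ of norm one with $\Phi(B)=\|B\|$. By Mazur's theorem \cite[Theorem 1.20]{phelpsConvex}, applied to the underlying real space, the smooth points of a separable Banach space form a dense $G_\delta$ set. We now arrive at the main result of this section.

\begin{theorem}\label{T:generic}
Let $\A$ be a separable unital operator algebra. Then, the elements of $\fK\otimes\A$ that are smooth and saturated form a dense $G_\delta$ set, and each of them peaks at a boundary representation for $\A$.
\end{theorem}
\begin{proof}
The first assertion follows from Mazur's theorem and Lemma \ref{L:satdense}. Let $B$ be smooth and saturated. We may assume that $\|B\|=1$. Let $\Phi$ be the unique functional of norm one on $\fK\otimes\A$ with $\Phi(B)=1$. For each $i\geq1$, fix $k_{i,m}\in\fK$ with $k_{i,m}B\to E_{1i}$ as $m\to\infty$.

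Let $\pi$ be an irreducible $*$-representation with a norming vector $\xi$ for $B$, and put $\eta=\pi\amp(B)\xi$. By Lemma \ref{L:reducing}, $[\xi]$ is the whole space $\H_\pi$. By smoothness,
\[
\Phi(C)=\langle\pi\amp(C)\xi,\eta\rangle,\quad C\in\fK\otimes\A.
\]
Since $E_{1i}\xi=\lim_mk_{i,m}\eta$, for $a\in\A$ and $i,j\geq1$ we find
\[
\langle\pi(a)\xi_j,\xi_i\rangle=\langle\pi\amp(E_{1j}\otimes a)\xi,E_{1i}\xi\rangle=\lim_m\Phi\big((k_{i,m}^*E_{1j})\otimes a\big).
\]
The last expression does not involve $\pi$ or $\xi$. Hence, if $\pi'$ is another irreducible $*$-representation with a norming vector $\xi'$ for $B$, then
\[
\langle\pi(a)\xi_j,\xi_i\rangle=\langle\pi'(a)\xi_j',\xi_i'\rangle,\quad a\in\A,\ i,j\geq1.
\]
The case $a=I$ shows that $\xi_j\mapsto\xi_j'$ extends to a unitary $U$ from $[\xi]=\H_\pi$ onto $[\xi']=\H_{\pi'}$. The general case shows that $U\pi(a)U^*=\pi'(a)$ for $a\in\A$, and thus for $a\in\rC^*(\A)$. Therefore, $B$ peaks at $\pi$.

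Finally, let $\psi$ be a unital completely positive extension of $\pi|_\A$ to $\rC^*(\A)$, with Stinespring dilation $\psi=V^*\sigma(\cdot)V$. The vector $\zeta=(I\otimes V)\xi$ is norming for $B$ in $\sigma$, because $(I\otimes V^*)\sigma\amp(B)\zeta=\eta$. By Lemma \ref{L:reducing}, the subspace $[\zeta]=V\H_\pi$ reduces $\sigma$. Thus, $\psi$ is multiplicative and $\psi=\pi$.
\end{proof}

\subsection{Minimality of the Choquet boundary}

We can now describe the representations that no stable boundary can omit. Density refers to the usual topology on the spectrum of $\rC^*(\A)$: a class $[\beta]$ lies in the closure of a set $\P$ when $\bigcap_{\pi\in\P}\ker\pi\subset\ker\beta$.

\begin{corollary}\label{C:dense}
Let $\A$ be a separable unital operator algebra and let $\P$ be the set of equivalence classes of stable $\A$-peak representations. Then, the following statements hold.
\begin{enumerate}[{\rm (i)}]
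\item For $C\in\bM_n(\A)$, we have $\|C\|=\sup_{\pi\in\P}\|\pi^{(n)}(C)\|$.
\item The set $\P$ is the intersection of all stable boundaries for $\A$, and it is a dense subset of the Choquet boundary.
\item If all boundary representations for $\A$ are finite-dimensional, then $\P$ is the set of classes of local $\A$-peak representations, and so it is also the intersection of all boundaries for $\A$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Given $\eps>0$, Theorem \ref{T:generic} provides $B\in\fK\otimes\A$ with $\|B-C\|<\eps$ that peaks at a boundary representation $\pi$. Then, $\|\pi^{(n)}(C)\|\geq\|B\|-\eps\geq\|C\|-2\eps$.

(ii) The first assertion is Lemma \ref{L:bdry}, and $\P$ lies in the Choquet boundary by Proposition \ref{P:stable}. By (i), the quotient map by $\bigcap_{\pi\in\P}\ker\pi$ is completely isometric on $\A$. By Lemma \ref{L:ideal}, every boundary representation annihilates this ideal.

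(iii) Combine Proposition \ref{P:stable} and Lemma \ref{L:bdry}.
\end{proof}

The proofs of Theorem \ref{T:generic} and of statement (i) use only that $\A$ is a separable, closed, unital subspace of a $\rC^*$-algebra, and they do not rely on Lemma \ref{L:multiple} or Proposition \ref{P:stable}. They therefore show anew that a separable operator system is completely normed by its boundary representations \cite{arveson2008}, using neither direct integrals nor iterated dilations.

\section{An algebra without local peak representations}\label{S:example}

In this section, we show that Corollary \ref{C:dense} fails completely if only finite matrices are allowed. A norming vector for a finite matrix has finitely many coordinates. We will work in a $\rC^*$-algebra whose $*$-representations are all infinite-dimensional and can be modified freely away from any finite-dimensional subspace.

Let $\fB$ be the universal unital $\rC^*$-algebra generated by a unitary $u$ and two isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=I$. In $\bM_2(\fB)$, put
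\[
a_0=E_{12}\otimes I,\quad a_1=E_{12}\otimes s_1,\quad a_2=E_{12}\otimes s_2,\quad a_3=E_{12}\otimes u
\]
and let $\A=\spn\{I,a_0,a_1,a_2,a_3\}$. This is a five-dimensional unital algebra with $\rC^*(\A)=\bM_2(\fB)$. Up to equivalence, the irreducible $*$-representations of $\rC^*(\A)$ are the maps $\rho^{(2)}$, where $\rho$ is an irreducible $*$-representation of $\fB$.

\begin{lemma}\label{L:allbdry}
Every irreducible $*$-representation $\pi$ of $\rC^*(\A)$ is a boundary representation for $\A$. In particular, $\rC^*(\A)$ is the $\rC^*$-envelope of $\A$.
\end{lemma}
\begin{proof}
Let $\psi$ be a unital completely positive extension of $\pi|_\A$. By the Schwarz inequality, $\psi-\pi$ takes positive values at $a_j^*a_j$ and $a_ja_j^*$ for each $j$. These values must all be zero, since
\[
a_0^*a_0+a_0a_0^*=a_3^*a_3+a_3a_3^*=\sum_{j=1}^2\left(\tfrac12a_j^*a_j+a_ja_j^*\right)=I.
\]
Thus, each $a_j$ lies in the multiplicative domain of $\psi$, and $\psi=\pi$.
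\end{proof}

For the next fact, we adapt Choi's proof \cite{choi} that the full $\rC^*$-algebra of the free group is primitive.

\begin{lemma}\label{L:primitive}
The algebra $\fB$ has a faithful irreducible $*$-representation.
\end{lemma}
\begin{proof}
Let $\rho_0$ be a faithful $*$-representation of $\fB$ on a separable space, whose range contains no non-zero compact operator. By the Weyl--von Neumann theorem, some unitary $U$ with $U-\rho_0(u)$ compact is diagonal, with distinct eigenvalues, in an orthonormal basis $(e_n)$. The operator $\rho_0(s_1)$ is not normal, so it is not diagonal. After reindexing, the component $v$ of $\rho_0(s_1)e_1$ orthogonal to $e_1$ is non-zero. Choose a unitary $W$ such that $W-I$ has finite rank, $We_1=e_1$, and $\langle Wv,e_n\rangle\neq0$ for all $n\geq2$.

Define a $*$-representation $\rho$ by $\rho(u)=U$ and $\rho(s_j)=W\rho_0(s_j)W^*$. It agrees with $\rho_0$ modulo the compact operators, so it is faithful. An operator $Q$ in its commutant is diagonal, say $Qe_n=q_ne_n$, and it satisfies $Q\rho(s_1)e_1=q_1\rho(s_1)e_1$. Since $\langle\rho(s_1)e_1,e_n\rangle\neq0$ for $n\geq2$, we get $q_n=q_1$ for every $n$. Hence, $\rho$ is irreducible.
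\end{proof}

Together with these two lemmas, our last result proves Theorem \ref{T:D}.

\begin{theorem}\label{T:none}
There are no local $\A$-peak representations of $\rC^*(\A)$.
\end{theorem}
\begin{proof}
Assume that $B\in\bM_n(\A)$ peaks at $\rho^{(2)}$, where $\rho:\fB\to B(\H)$ is irreducible. View $B$ as a $2n\times2n$ matrix with entries in $\spn\{I,s_1,s_2,u\}$. Let $\xi\in\H^{(2n)}$ be a norming vector for $B$, and let $F\subset\H$ be the span of its $2n$ coordinates.

Let $M$ be the smallest closed subspace that contains $F$ and reduces $\rho(s_1)$ and $\rho(s_2)$. It carries two isometries with orthogonal ranges, so it is infinite-dimensional. We may thus choose a unit vector $\zeta\in M$ orthogonal to $F+\rho(u)F$. Since $\H$ is separable, there is also a number $\lambda$ of modulus one that is not an eigenvalue of $\rho(u)$. Choose a unitary $U$ on $\H$ with
\[
U|_F=\rho(u)|_F\qand U\zeta=\lambda\zeta,
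\]
and define a $*$-representation $\sigma$ of $\fB$ by $\sigma(u)=U$ and $\sigma(s_j)=\rho(s_j)$.

The images under $\sigma$ and $\rho$ of each entry of $B$ agree on $F$. Hence, $\xi$ is also norming for $B$ in $\sigma^{(2)}$. Let $N$ be the smallest reducing subspace for $\sigma$ containing $F$. Then, $N\oplus N$ is the smallest reducing subspace for $\sigma^{(2)}$ containing $[\xi]$. By Lemma \ref{L:multiple}, the restriction of $\sigma^{(2)}$ to it is a multiple of $\rho^{(2)}$. Consequently, $\lambda$ is not an eigenvalue of $U|_N$. This is a contradiction, since $\zeta\in M\subset N$.
\end{proof}

By Lemma \ref{L:bdry}, the intersection of all boundaries for this algebra is empty, whereas by Corollary \ref{C:dense} the intersection of all stable boundaries is dense in the spectrum.

We close by returning to the question from \cite[Subsection 2.1]{CT}. Let $\rho$ be as in Lemma \ref{L:primitive}. Then, $\rho^{(2)}$ is a boundary representation for $\A$. Being faithful, it has support projection $I$, and this is an $\A$-peak projection because $I\in\A$ peaks at it. Nevertheless, $\rho^{(2)}$ is not a local $\A$-peak representation.

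\begin{thebibliography}{99}

\bibitem{arveson1969} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem{arveson1976} W. Arveson, \emph{An invitation to $C^*$-algebras}, Graduate Texts in Mathematics 39, Springer, 1976.

\bibitem{arveson2008} W. Arveson, \emph{The noncommutative Choquet boundary}, J. Amer. Math. Soc. \textbf{21} (2008), 1065--1084.

\bibitem{arveson2010} W. Arveson, \emph{The noncommutative Choquet boundary III: operator systems in matrix algebras}, Math. Scand. \textbf{106} (2010), 196--210.

\bibitem{arveson2011} W. Arveson, \emph{The noncommutative Choquet boundary II: hyperrigidity}, Israel J. Math. \textbf{184} (2011), 349--385.

\bibitem{bishop} E. Bishop, \emph{A minimal boundary for function algebras}, Pacific J. Math. \textbf{9} (1959), 629--642.

\bibitem{BR} D. P. Blecher and C. J. Read, \emph{Operator algebras with contractive approximate identities}, J. Funct. Anal. \textbf{261} (2011), 188--217.

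\bibitem{choi} M.-D. Choi, \emph{The full $C^*$-algebra of the free group on two generators}, Pacific J. Math. \textbf{87} (1980), 41--48.

\bibitem{clouatre} R. Clou\^atre, \emph{Restrictions of pure states to subspaces of $C^*$-algebras}, arXiv:2306.02365.

\bibitem{CTfdim} R. Clou\^atre and I. Thompson, \emph{Finite-dimensionality in the non-commutative Choquet boundary: peaking phenomena and $C^*$-liminality}, arXiv:2009.10022.

\bibitem{CT} R. Clou\^atre and I. Thompson, \emph{Minimal boundaries for operator algebras}, arXiv:2208.05919.

\bibitem{DH} K. R. Davidson and M. Hartz, \emph{Interpolation and duality in algebras of multipliers on the ball}, arXiv:2003.14341.

\bibitem{DK} K. R. Davidson and M. Kennedy, \emph{The Choquet boundary of an operator system}, Duke Math. J. \textbf{164} (2015), 2989--3004.

\bibitem{dixmier} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

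\bibitem{DM} M. A. Dritschel and S. A. McCullough, \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory \textbf{53} (2005), 159--167.

\bibitem{GHX} K. Guo, J. Hu and X. Xu, \emph{Toeplitz algebras, subnormal tuples and rigidity on reproducing $\bC[z_1,\ldots,z_d]$-modules}, J. Funct. Anal. \textbf{210} (2004), 214--247.

\bibitem{hay} D. M. Hay, \emph{Closed projections and peak interpolation for operator algebras}, Integral Equations Operator Theory \textbf{57} (2007), 491--512.

\bibitem{KS} I. Klep and T. \v{S}trekelj, \emph{Facial structure of matrix convex sets}, arXiv:2108.01611.

\bibitem{kleski} C. Kleski, \emph{Boundary representations and pure completely positive maps}, J. Operator Theory \textbf{71} (2014), 45--62.

\bibitem{phelpsConvex} R. R. Phelps, \emph{Convex functions, monotone operators and differentiability}, 2nd ed., Lecture Notes in Mathematics 1364, Springer, 1993.

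\bibitem{phelpsChoquet} R. R. Phelps, \emph{Lectures on Choquet's theorem}, 2nd ed., Lecture Notes in Mathematics 1757, Springer, 2001.

\bibitem{wulfsohn} A. Wulfsohn, \emph{Produit tensoriel de $C^*$-alg\`ebres}, Bull. Sci. Math. (2) \textbf{87} (1963), 13--27.

\end{thebibliography}

\end{document}
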